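\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Which electric charges do not radiate with respect to uniformly accelerated observers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all finite systems of point charges which emit no Rindler photons of non-zero frequency. Whatever the number, signs and world lines of the charges, if no such photon is sent toward an arbitrarily small patch of the horizon, then the charges are at rest in the accelerated frame. In particular, every inertial charge which enters the Rindler wedge emits. We calculate its amplitude exactly and show that, in the Minkowski vacuum, the emission is balanced mode by mode by absorption from the charge's own field. The absence of emission found by Matsas for an infinitely distant charge reappears as a weak limit.
\end{abstract}

\maketitle

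Whether a source radiates depends on the source and on a family of observers. Semi-classical gravity made this precise by attaching a notion of photon to each time-translation symmetry \cite{F,U}. One may then ask for the list of all sources which a given family of observers finds dark. In this essay we draw up that list for uniformly accelerated observers and point charges, and we work out the case of an inertial charge in full.

Rohrlich concluded on classical grounds that a charge at rest in a uniformly accelerated frame does not radiate in that frame, while a freely falling one does \cite{Roh}. Classical power formulas for a single charge were later given by Kretzschmar and Fugmann \cite{KF} and by Hirayama \cite{H}. Hirayama's power vanishes for a charge at rest, and also for a family of moving charges. On the quantum side, Higuchi, Matsas and Sudarsky showed that a charge at rest couples only to zero-energy Rindler photons \cite{HMS}. The relation between Rindler and Minkowski photons has since been extended to general currents confined to the Rindler wedge \cite{Hig}, and the photons which a displaced charge sends through the horizon have been shown to cause decoherence \cite{DSW}.

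An inertial charge, however, is not confined to the wedge. Matsas avoided this obstacle by moving a charge at rest to an infinite distance from the horizon, where its acceleration tends to zero, and found no emission in that limit \cite{M}. The question for a general inertial charge was regarded as not well posed \cite{M2}. With several charges there is the further difficulty that their waves might cancel. For inertial observers, Marino excluded this for bounded motions of two charges, but exhibited an accelerated pair whose radiation does cancel \cite{Mar}.

We therefore ask: {\em Which systems of point charges emit no Rindler photons of non-zero frequency?} We shall prove that only systems at rest in the accelerated frame do so. No assumption is made about the number of charges, their signs, or their asymptotic motion, and they may cross the horizons. Throughout, the charges are prescribed classical currents and the Maxwell field is quantized. We use Heaviside units with $\hbar=c=1$.

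Let
\begin{equation}
u=z-t=\rho e^{-\tau},\qquad v=z+t=\rho e^{\tau},\qquad w=x+iy ,
\end{equation}
so that $ds^2=du\,dv+|dw|^2=-\rho^2d\tau^2+d\rho^2+|dw|^2$. The wedge $W$ is $u,v>0$. Its future horizon is $u=0$, with generators labeled by $w$. ``At rest'' will mean that $\rho$ and $w$ are constant. The charges $e_1,\dots,e_N$ follow $C^1$ timelike world lines $\gamma_r$ with no endpoints inside $W$. Each $\gamma_r$ is parametrized by all $\tau\in\mathbb R$, because its speed is less than one in the complete optical metric $(d\rho^2+|dw|^2)/\rho^2$ of hyperbolic space.

The orthonormal physical modes of Ref.~\cite{HMS}, brought to the gauge $A_\tau=0$, are
\begin{equation}
A^{\rm I}=\frac{c_\omega}{k}\,\psi\,(k_y dx-k_x dy),\qquad
A^{\rm II}=\frac{c_\omega}{\omega k}\left(\rho\,\partial_\rho\psi\;{\bf k}\cdot d{\bf x}-ik^2\rho\,\psi\,d\rho\right).
\label{modes}
\end{equation}
Here $\omega>0$, ${\bf x}=(x,y)$, $k=|{\bf k}|$, $\psi=K_{i\omega}(k\rho)e^{i{\bf k}\cdot{\bf x}-i\omega\tau}$ and $c_\omega=\sqrt{\sinh\pi\omega}/2\pi^2$. If $f=dA$ is the field strength of a mode, the coefficient of that mode in a field $F$ at time $\tau$ is
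\begin{equation}
\alpha(\tau)=\frac1\omega\int d\rho\,d^2{\bf x}\left(\frac1\rho f^*_{\tau b}F_{\tau b}+\frac\rho2 f^*_{bc}F_{bc}\right),
\qquad b,c\in\{\rho,x,y\}.
\label{alpha}
\end{equation}
For the Heisenberg field, $\alpha$ is the annihilation operator. Maxwell's equations give
\[
\partial_\tau(\rho^{-1}F_{\tau b})=\partial_c(\rho F_{cb})+\sum_r e_r\dot x_r^b\,\delta^3(x-x_r),
\]
and $f$ obeys the same equation without the source. As in Poynting's theorem, only the source term survives in $d\alpha/d\tau$. There is no flux at $\rho=0$, because $F_{\tau b}$ and $\rho F_{\rho b}$ are $O(\rho)$ for a field regular there. Since $f^*_{\tau b}=i\omega A^*_b$, the total change is
\begin{equation}
{\cal A}\equiv\alpha_{\rm out}-\alpha_{\rm in}=i\sum_r e_r\int_{\gamma_r}A^* ,
\label{amp}
\end{equation}
where ``in'' and ``out'' denote $\tau\to\mp\infty$.

This is the emission amplitude. The Rindler vacuum evolves into a coherent state with $|{\cal A}|^2$ photons per mode. In the Unruh bath, the first-order emission and absorption probabilities are $|{\cal A}|^2$ times the usual Bose factors. Only the parts of the world lines inside $W$ enter, so the current need not be confined. Nor is there a gauge ambiguity at the horizons, since (\ref{amp}) is the change of the gauge-invariant quantity (\ref{alpha}).

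It is convenient to trade ${\bf k}$ for a horizon generator $\zeta\in\mathbb C$. Define
\begin{equation}
\Delta=\rho^2+|w-\zeta|^2,\qquad
\lambda=e^\varphi=\frac\Delta u=v+\frac{|w-\zeta|^2}{u},\qquad
\sigma=\frac{\bar w-\bar\zeta}{\Delta}.
\label{ls}
\end{equation}
The events with given $\lambda$ and $\sigma$ satisfy $w-\zeta=\bar\sigma\lambda u$ and $v=\lambda-|\sigma|^2\lambda^2u$. They form a light ray which reaches the generator $\zeta$ at $v=\lambda$. A boost shifts $\varphi$ and leaves $\sigma$ unchanged. The inversion
\begin{equation}
u'=u/\Delta=1/\lambda,\qquad v'=v/\Delta,\qquad w'=(w-\zeta)/\Delta=\bar\sigma
\label{inv}
\end{equation}
is a conformal map of $W$ onto itself which preserves $\tau$. Hence $\lambda^{-i\omega}d\sigma$ and $\lambda^{-i\omega}d\bar\sigma$ solve Maxwell's equations, being plane waves in the primed coordinates.

To relate them to (\ref{modes}), note that $d\sigma=-\sigma^2dw+\rho^2\Delta^{-2}d\bar w-2\rho\sigma\Delta^{-1}d\rho$ and $\partial_w\Delta=\sigma\Delta$. Each component of $\lambda^{-i\omega}d\sigma$ can thus be Fourier transformed with
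\[
\int d^2\zeta\,e^{i{\bf k}\cdot\zeta}\Delta^{-\nu}
=\frac{2\pi}{\Gamma(\nu)}\Big(\frac{k}{2\rho}\Big)^{\nu-1}K_{\nu-1}(k\rho)\,e^{i{\bf k}\cdot{\bf x}}
\]
and its $w$ derivatives. Using $sK_{\nu\pm1}(s)=\pm\nu K_\nu(s)-sK_\nu'(s)$ we find, for ${\bf k}=(k,0)$,
\begin{align}
\int d^2\zeta\,e^{i{\bf k}\cdot\zeta}\lambda^{-i\omega}d\sigma
&=C\left(ik\rho\,\psi\,d\rho-\rho\,\partial_\rho\psi\,dx+\omega\psi\,dy\right)\nonumber\\
&=-\frac{\omega C}{c_\omega}\left(A^{\rm II}+A^{\rm I}\right),
\qquad C=\frac{2\pi(k/2)^{i\omega}}{\Gamma(2+i\omega)} .
\label{four}
\end{align}
Rotating ${\bf k}$ only adds a phase, and replacing $\sigma$ by $\bar\sigma$ reverses the sign of $A^{\rm I}$. Since $c_\omega^2|\Gamma(1+i\omega)|^2=\omega/4\pi^3$, Plancherel's theorem shows that
\begin{equation}
\sqrt{\frac{1+\omega^2}{8\pi^3\omega}}\;\lambda^{-i\omega}d\sigma,\qquad
\sqrt{\frac{1+\omega^2}{8\pi^3\omega}}\;\lambda^{-i\omega}d\bar\sigma
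\label{zmodes}
\end{equation}
form another complete orthonormal set. As $\rho\to0$, the outgoing part of (\ref{four}) is $\pi(1+i\omega)^{-1}v^{-i\omega}e^{i{\bf k}\cdot{\bf x}}d\bar w$. So the modes (\ref{zmodes}) describe photons of the two helicities which leave the wedge through the generator $\zeta$.

We need a few facts about the world lines. Along a future-directed timelike curve $u$ decreases, $v$ increases, and $|dw|^2<-du\,dv$. The same holds in the primed coordinates, so $d\lambda/d\tau>0$. For $\tau_1<\tau_2$ the Cauchy--Schwarz inequality gives
\begin{equation}
\int_{\tau_1}^{\tau_2}|dw|\le\sqrt{u(\tau_1)v(\tau_2)},\qquad
\int_{\tau_1}^{\tau_2}|d\sigma|\le\sqrt{v'(\tau_2)/\lambda(\tau_1)} .
\label{CS}
\end{equation}
As $\tau\to+\infty$, either $v\to\infty$, or else $u\to0$ and $w$ converges. Let $Z$ be the finite set of these limits of $w$. For $\zeta\notin Z$, Eq.~(\ref{ls}) shows that $\lambda\to\infty$ on every world line.

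As $\tau\to-\infty$, either $\lambda\to0$ or $\lambda$ has a positive limit. In the second case $\sigma$ converges by (\ref{CS}), and for all smaller $\lambda$ we assign to the charge this {\em frozen} value of $\sigma$. If $u\to\infty$ the frozen value is $0$, because $|\sigma|^2\le1/(u\lambda)$. If $u$ stays bounded, then $v\to0$, $w$ tends to a point $w_r$, and the frozen value is $1/(w_r-\zeta)$. Thus, for $\zeta\notin Z$, each charge defines a locally absolutely continuous function $\sigma_r(\varphi,\zeta)$ on the whole line $\varphi\in\mathbb R$. By (\ref{CS}),
\begin{equation}
\sigma_r=O(e^{-\varphi/2})\qquad(\varphi\to-\infty).
\label{bound}
\end{equation}

Now introduce the moments
\begin{equation}
M_n(\varphi,\zeta)=\sum_r e_r\,\sigma_r(\varphi,\zeta)^n,\qquad G=\partial_\varphi M_1 .
\end{equation}
By (\ref{amp}) and (\ref{zmodes}), the numbers of photons of the two helicities emitted toward $\zeta$ are
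\begin{equation}
d{\cal N}_\pm=\frac{1+\omega^2}{8\pi^3\omega}\left|\int d\varphi\,e^{\pm i\omega\varphi}G(\varphi,\zeta)\right|^2d\omega\,d^2\zeta .
\label{num}
\end{equation}
The Fourier transform of a tempered distribution is supported at $\omega=0$ exactly when the distribution is a polynomial. We therefore call the system {\em silent at $\zeta$} if $G(\cdot,\zeta)$ is a polynomial in $\varphi$. This makes sense for arbitrary world lines. Whenever the amplitudes exist, even as distributions, it says that they vanish at all non-zero frequencies. Zero-energy photons are left unrestricted. Our main result is the following.

\medskip\noindent
(I) {\em If a finite system of point charges is silent at every $\zeta$ in a non-empty open subset of $\mathbb C\setminus Z$, then its current in $W$ is that of finitely many charges at rest. In particular, if the world lines are disjoint, every non-zero charge is at rest. Conversely, charges at rest emit no photon of non-zero frequency.}
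\medskip

The converse follows from (\ref{amp}) and $A_\tau=0$. The direct statement is proved in four steps.

Firstly, we show that the emitted wave determines a recursion for the moments. For $g\in C_c^\infty(\mathbb R)$ and $n\ge1$ let
\[
I_n[g](\zeta)=\sum_r e_r\int_{\gamma_r}g(\varphi)\,d(\sigma^n)=\int d\varphi\,g\,\partial_\varphi M_n .
\]
This is smooth near any $\zeta_0\notin Z$, and may be differentiated under the first integral sign. To see it, take one world line and set $\zeta=\zeta_0$. Choose $\tau_2$ at which $\varphi$ lies above the support of $g$. If $\varphi$ is unbounded below, choose $\tau_1$ at which it lies below the support; otherwise put $\tau_1=-\infty$. By continuity and monotonicity, only the arc between $\tau_1$ and $\tau_2$ contributes for $\zeta$ near $\zeta_0$. In the coordinates (\ref{inv}) built with $\zeta_0$, this arc is bounded, has finite length by (\ref{CS}), and stays away from $u'=0$. With $\eta=\zeta-\zeta_0$ and $\chi=u'v'+|w'|^2$ we have
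\[
\lambda=\frac{h}{u'},\qquad \sigma=\frac{\bar w'-\bar\eta\chi}{h},\qquad h=1-2\,{\rm Re}(\eta\bar w')+|\eta|^2\chi .
\]
For small $\eta$ these are smooth near the closure of the arc, which proves the claim.

At a fixed event, the Wirtinger derivatives of (\ref{ls}) are $\partial_\zeta\varphi=-\sigma$ and $\partial_\zeta\sigma=\sigma^2$. Hence
\[
\partial_\zeta\left[g(\varphi)\,d(\sigma^n)\right]=-g'(\varphi)\,\sigma\,d(\sigma^n)+n\,g(\varphi)\,d(\sigma^{n+1}),
\]
and therefore
\begin{equation}
\partial_\zeta I_n[g]=\frac{n}{n+1}\,I_{n+1}\left[(n+1)g-g'\right].
\label{rec}
\end{equation}

Secondly, we show that all moments are polynomials of bounded degree. For each $m$, the set of $\zeta\notin Z$ where $I_1[g^{(m)}]=0$ for all $g$ is relatively closed. By hypothesis these sets cover an open set, so by Baire's theorem one of them contains a disk $D$. On $D$, $M_1$ is a polynomial in $\varphi$ of degree at most $m$. Suppose that the same is true of $M_n$, so that $I_n[g^{(m)}]=0$ on $D$. Then (\ref{rec}) gives
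\[
(\partial_\varphi+n+1)\,\partial_\varphi^{\,m+1}M_{n+1}=0
\]
in the sense of distributions. Thus $M_{n+1}$ is a polynomial of degree at most $m$ plus a multiple of $e^{-(n+1)\varphi}$. But (\ref{bound}) gives $M_{n+1}=O(e^{-(n+1)\varphi/2})$ as $\varphi\to-\infty$, so the exponential is absent. By induction, every $M_n$ is a polynomial of degree at most $m$ for $\zeta\in D$. So is $M_0$, which is the total charge.

Thirdly, fix $\zeta\in D$ and consider the measure $\mu_\varphi=\sum_r e_r\delta_{\sigma_r(\varphi,\zeta)}$ on $\mathbb C$. Let $L_0,\dots,L_m$ be the Lagrange interpolation polynomials for the nodes $0,\dots,m$. By the second step, the measure $\mu_\varphi-\sum_jL_j(\varphi)\mu_j$ annihilates every polynomial in $\sigma$. It has finite support, and a polynomial can take arbitrary values on a finite set, so this measure is zero. For each $s\in\mathbb C$ the weight $\mu_\varphi(\{s\})$ is therefore a polynomial in $\varphi$. It is also a sum of some of the $e_r$, and so takes finitely many values. Hence $\mu_\varphi$ is independent of $\varphi$.

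Finally, we return to spacetime. For $p\in W$ let $Q(p)$ be the sum of the charges whose world lines pass through $p$. The weight $\mu_{\varphi(p)}(\{\sigma(p)\})$ counts the charges which cross the light ray through $p$ toward the generator $\zeta$, together with those frozen at the value $\sigma(p)$. It equals $Q(p)$ for all but finitely many $\zeta$, for two reasons. A timelike world line has at most two points, other than $p$, which are null separated from $p$, and each of them lies on the ray for at most one $\zeta$. Moreover, $\sigma(p)=0$ only for $\zeta=w(p)$, while $\sigma(p)=1/(w_r-\zeta)$ is equivalent to $(\bar w-\bar\zeta)(w_r-w)=\rho^2$ at $p$, which has at most one solution $\zeta$.

Let $\tilde p$ be any boost of $p$, and choose $\zeta\in D$ which is exceptional for neither event. Since $\sigma(\tilde p)=\sigma(p)$ and $\mu_\varphi$ is constant, $Q(\tilde p)=Q(p)$. Thus $Q$ is boost invariant. It is supported on finitely many orbits, because each slice $\tau={\rm const}$ contains at most $N$ charges. Two $C^1$ curves have the same velocity at all but countably many of the times at which they coincide. The total current is therefore that of the charges $Q$ at rest on these orbits, and (I) is proved.

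Applying (I) to the difference of two systems gives a uniqueness statement: {\em The emission amplitudes on an arbitrarily small patch of the horizon determine the whole current of a finite system of point charges in $W$, up to charges at rest.} Also, Maxwell theory is conformally invariant, and the static patch of de Sitter space is conformal to $W$ with $\tau$ as its static time. Both statements therefore hold for static observers in de Sitter space.

The restriction to finitely many charges cannot be dropped. A uniform shell which pulsates radially in the optical metric has a longitudinal current, and does not couple to the modes (\ref{modes}). Nor is silence after some instant enough, and this explains Hirayama's non-radiating motions. By (\ref{num}) and Parseval's identity, the emitted Rindler energy, when finite, is
\begin{equation}
E=\frac1{4\pi^2}\int d^2\zeta\,d\varphi\,\left|(\partial_\varphi+1)\,\partial_\varphi M_1\right|^2 .
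\label{E}
\end{equation}
For small motions along $\rho$ near $\rho=1$ this gives $(e^2/6\pi)\int d\tau\,(\ddot\rho+\dot\rho)^2$, in agreement with Ref.~\cite{H}. One of Hirayama's motions is $w=0$, $u(v+v_0)=\rho_0^2$ with $v_0>0$. For it,
\[
\sigma=-\frac{\bar\zeta\,(1+v_0e^{-\varphi})}{\rho_0^2+|\zeta|^2},
\]
so the integrand of (\ref{E}) vanishes once the signal of its entry into $W$ has arrived. But this is the exponential which (\ref{bound}) forbids for all times. The charge enters through the past horizon, where $\sigma_r$ has a kink, and its amplitude is not zero.

Let us now turn to inertial charges. A straight world line is not a boost orbit, so (I) shows that {\em every inertial charge which enters the wedge emits Rindler photons toward every open patch of the horizon.} It emits no Minkowski photons, so confinement to the wedge is indispensable in the correspondence of Refs.~\cite{HMS,Hig}. We are also left with the puzzle raised in Ref.~\cite{M}, namely the origin of the emitted energy.

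A boost and a transverse translation bring any inertial world line to the form $z=z_0$, ${\bf x}=\boldsymbol\beta t$, with $|\boldsymbol\beta|<1$. It enters $W$ if and only if $z_0>0$. Its potential is $\Phi\,(-dt+\boldsymbol\beta\cdot d{\bf x})$, where
\begin{equation}
\tilde\Phi\equiv\int d^2{\bf x}\,e^{-i{\bf k}\cdot{\bf x}}\Phi=\frac{e}{2q}\,e^{-i{\bf k}\cdot\boldsymbol\beta t-q|z-z_0|},
\qquad q=\sqrt{k^2-({\bf k}\cdot\boldsymbol\beta)^2}.
\label{Phi}
\end{equation}
When no Minkowski photons are present, the Heisenberg field is this Coulomb field plus a free field in the Minkowski vacuum. The mean number of Rindler photons in a mode is then the thermal one plus $|\alpha(\tau)|^2$, with $\alpha$ evaluated on the Coulomb field. We claim the following.

\medskip\noindent
(II) {\em For every inertial charge and every mode (\ref{modes}),}
\begin{equation}
\alpha_{\rm out}=\alpha_{\rm in}^*=-\frac{e\,c_\omega\Gamma(1-i\omega)}{2q\omega}\int_0^\infty ds\,(ks)^{i\omega}\,
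\boldsymbol\epsilon^*\!\cdot\!\Big(\boldsymbol\beta\frac{d}{ds}+i{\bf k}\Big)e^{-i{\bf k}\cdot\boldsymbol\beta s-q|s-z_0|},
\label{out}
\end{equation}
{\em where $\boldsymbol\epsilon^{\rm I}=(k_y,-k_x)/k$ and $\boldsymbol\epsilon^{\rm II}=-i{\bf k}/k$. Hence ${\cal A}=2i\,{\rm Im}\,\alpha_{\rm out}$, and in each mode the mean number of photons leaving the wedge equals the mean number entering it.}
\medskip

The reflection $\Theta:(t,{\bf x},z)\mapsto(-t,-{\bf x},z)$ is an isometry of $W$ which reverses $\tau$. It takes the Coulomb field $F$ to $-F$, and each mode $A$ in (\ref{modes}) to $-A^*$. Equation~(\ref{alpha}) then gives $\alpha(-\tau)=\alpha(\tau)^*$.

To find the limit $\tau\to+\infty$, use $\partial_\tau=v\partial_v-u\partial_u$ and $\rho\partial_\rho=v\partial_v+u\partial_u$. With $a\in\{x,y\}$, the integrand of (\ref{alpha}) becomes
\[
\frac2\rho\left(v^2f^*_{va}F_{va}+u^2f^*_{ua}F_{ua}\right)+f^*_{\tau\rho}F_{tz}+\rho f^*_{xy}F_{xy}.
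\]
Integrate over ${\bf x}$ and take $v$ as the remaining variable, so that $d\rho/\rho=dv/v$ and $u=ve^{-2\tau}$. The functions $vf_{va}$, $uf_{ua}$, $f_{\tau\rho}/\rho$ and $f_{xy}$ are bounded. By (\ref{Phi}) and $z\ge v/2$, the transverse Fourier transform of each Minkowski component of $F$ is $O(e^{-qv/2})$, uniformly in $\tau$. All terms but the first are therefore $O(e^{-2\tau})$. In the first, the small-argument form of $K_{i\omega}$ gives
\[
vf_{va}\to-\tfrac12\,i\omega\,c_\omega\Gamma(i\omega)\,(kv/2)^{-i\omega}\epsilon_a\,e^{i{\bf k}\cdot{\bf x}} .
\]
By dominated convergence,
\[
\alpha_{\rm out}=i\,c_\omega\Gamma(-i\omega)\int_0^\infty dv\,(kv/2)^{i\omega}\,\epsilon_a^*\,\tilde F_{va}\big|_{u=0}.
\]
On the horizon $t=z=s\equiv v/2$, and $\tilde F_{va}\,dv=(\beta_a\,d/ds+ik_a)\tilde\Phi\,ds$. Since $i\Gamma(-i\omega)=-\Gamma(1-i\omega)/\omega$, this is (\ref{out}), and (II) is proved.

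As a check, take $z_0\le0$. The integral is then elementary, and $|q+i{\bf k}\cdot\boldsymbol\beta|=k$ makes $\alpha_{\rm out}$ real for both polarizations. Thus ${\cal A}=0$, as it must be for a charge which misses the wedge.

Statement (II) accounts for the energy. The equality $|\alpha_{\rm in}+{\cal A}|^2=|\alpha_{\rm in}|^2$ reads
\begin{equation}
|{\cal A}|^2+2\,{\rm Re}\,(\alpha_{\rm in}^*{\cal A})=0 .
\end{equation}
The first term is the spontaneous emission. The second is absorption from the charge's own Coulomb field, which the accelerated observers count as photons arriving from the past horizon. The two cancel for every frequency, transverse momentum and polarization, so no energy has to be supplied.

We can also see what happens far from the horizon. For $\boldsymbol\beta=0$ only polarization II couples, and (\ref{out}) becomes
\begin{equation}
\alpha_{\rm out}=\frac{e\,c_\omega\Gamma(1-i\omega)}{2\omega k}\int_0^\infty ds\,s^{i\omega}e^{-|s-kz_0|}.
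\end{equation}
The distribution $|{\cal A}|^2d^2{\bf k}$ depends on ${\bf k}$ and $z_0$ only through ${\bf k}z_0$. Moving the charge away therefore rescales the transverse momenta and removes no photons. For $kz_0\to\infty$ the integral is $2(kz_0)^{i\omega}[1+O(1/kz_0)]$. Hence $|\alpha_{\rm out}|^2\to e^2/4\pi^3\omega k^2$, which is the Weizs\"acker--Williams spectrum of equivalent photons \cite{J}, and
\begin{equation}
{\cal A}=\frac{ie}{k\sqrt{\pi^3\omega}}\Big\{\sin\big[\omega\ln kz_0+\arg\Gamma(1-i\omega)\big]+O(1/kz_0)\Big\},
\end{equation}
uniformly on compact intervals of $\omega>0$. By the Riemann--Lebesgue lemma, the amplitude for any fixed wave packet with compact support in $\omega,k>0$ tends to zero as $z_0\to\infty$. In this sense an infinitely distant inertial charge emits nothing, in accord with Ref.~\cite{M}. The photon number does not tend to zero, however. In every frequency band it diverges logarithmically at large $k$, because the charge is pointlike.

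The two traditional answers thus refer to different quantities, and both can be evaluated for any inertial charge. Emission takes place whenever the charge enters the wedge, as Rohrlich's flux suggests. The net production of photons is zero, as Matsas expected on energy grounds, and this holds for every family of Rindler observers without any limit being taken. For the emission itself to vanish, a finite system of point charges must share the motion of the observers.

\begin{flushleft}
{\bf\large Acknowledgements}
\end{flushleft}

Several tools used above are due to others. The waves (\ref{zmodes}) are null fields of Bateman's type \cite{Bat}, and are vector versions of the plane waves of hyperbolic space \cite{Hel}. Locating point sources from their complex moments is a known method in inverse problems \cite{EH}. The recursion for power sums is modeled on Darboux's argument for the converse of Abel's theorem \cite{G}.

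\end{document}
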